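\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cO{\mathcal O}
\def\eps{\varepsilon}

\title{A short proof of existence, uniqueness and positivity for the stochastic porous media equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}. We give a short self-contained proof of the theorem of Barbu, Da Prato and R\"ockner on the stochastic porous media equation with initial data in $H^{-1}(\cO)$. It\^o's formula is applied only to real processes, and a single sequence of approximate solutions yields existence, continuity of paths, $L^p$ bounds and positivity.

\section{Introduction}

Let $\cO\subset\R^n$, $1\le n\le3$, be a bounded domain with smooth boundary and let $\Delta$ be the Dirichlet Laplacian on $\cO$. We fix an orthonormal basis $\{e_k\}$ of $L^2(\cO)$ with $\Delta e_k=-\lambda_ke_k$, and independent Brownian motions $\{w_k\}$ on a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\}_{t\ge0},\P)$ satisfying the usual conditions. This paper is concerned with the problem
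\begin{equation}
\label{e1.1}
\left\{\begin{array}{l}
\displaystyle dX(t)-\Delta\beta(X(t))\,dt=\sum_{k=1}^\infty\mu_kX(t)e_k\,dw_k(t),\quad t\ge0,\\[4mm]
\beta(X(t))=0\ \mbox{ on }\partial\cO,\qquad X(0)=x.
\end{array}\right.
\end{equation}
The function $\beta\colon\R\to\R$ is differentiable and nondecreasing, and for some $m\ge1$, $\alpha_1,\dots,\alpha_4>0$ and all $r\in\R$,
\begin{equation}
\label{e1.2}
|\beta'(r)|\le\alpha_1|r|^{m-1}+\alpha_2,\qquad
\int_0^r\beta(s)\,ds\ge\alpha_3|r|^{m+1}+\alpha_4r^2.
\end{equation}
The real numbers $\mu_k$ satisfy
\begin{equation}
\label{e1.3}
\sum_{k=1}^\infty\mu_k^2\lambda_k^2<\infty.
\end{equation}

Barbu, Da Prato and R\"ockner \cite{BDR1} proved that \eqref{e1.1} has a unique solution for every $x\in H^{-1}(\cO)$, and that nonnegative data give nonnegative solutions which inherit $L^p$ integrability. Their construction rests on the maximal monotonicity of $-\Delta\beta$, its Yosida approximation, a fixed point argument in the noise, and the It\^o formula of Krylov and Rozovskii \cite{KR}. For positivity they need in addition $L^p$ estimates for the nonlinear resolvent, a smoothed It\^o formula in $L^p$ and a viscosity limit. Existence and uniqueness can instead be quoted from the variational theory \cite{KR}, \cite{PR}, but that theory supplies neither positivity nor the $L^p$ bound. Later work on more general equations keeps the nonlinear Yosida approximation and nests it in further limits; see \cite{BDR3}, \cite{BRR}, \cite{RWX} and the monograph \cite{BDR4}.

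The proof below uses none of these tools. We truncate $\beta$ and replace $\Delta$ by the bounded operator $\Delta(1-\eps\Delta)^{-1}$. This gives a real Lipschitz equation on the probability space $\Omega\times\cO$, which is solved by Picard iteration. One application of It\^o's formula shows that its solution is bounded in $L^p$, is nonnegative if $x$ is, and satisfies \eqref{e1.1} up to a small error. An estimate in $H^{-1}(\cO)$ then gives both uniqueness and the convergence of these approximate solutions.

The closest earlier argument known to us is that of R\"ockner, Wang and Zhang \cite[\S2.2]{RWZ}, who make the same replacement of $\Delta$ to prove a comparison theorem. There the noise is additive, $\beta$ is strongly monotone, and the solution is first taken from the variational theory. Here the replacement serves to construct the solution, and $\beta$ may be constant on intervals. For deterministic equations, approximation by bounded nonlocal operators is used in \cite{TEJ}. The other ingredients are also known. Inequality \eqref{e3.1} is of Stroock--Varopoulos type and is used for stochastic porous media equations in \cite{RW}. Smoothing by the linear resolvent, as in Lemma \ref{l3.1}, appears in \cite{BC}, \cite{BDR2} and \cite{RW}. It\^o's formula is applied pointwise in space in \cite{K}. The limit is identified by Minty's argument, in the form given in \cite{BCP}.

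We record two consequences of the assumptions. By \eqref{e1.2} the primitive of $\beta$ is minimal at $0$. Together with the monotonicity of $\beta$, this gives
\begin{equation}
\label{e1.4}
\beta(0)=0,\qquad r\beta(r)\ge\alpha_3|r|^{m+1},\qquad|\beta(r)|\le C(1+|r|^m).
\end{equation}
Next, since $n\le3$, we have $H^1(\cO)\subset L^4(\cO)$ and $H^2(\cO)\subset L^\infty(\cO)$, so that $|e_k|_\infty+|\nabla e_k|_4\le C\lambda_k$. For $\phi\in H^1_0(\cO)$ it follows that
$$
|\nabla(e_k\phi)|_2\le|e_k|_\infty|\nabla\phi|_2+|\nabla e_k|_4|\phi|_4\le C\lambda_k|\nabla\phi|_2.
$$
By duality and \eqref{e1.3} there is therefore a constant $\kappa$ such that
\begin{equation}
\label{e1.5}
\sum_{k=1}^\infty\mu_k^2|e_k|_\infty^2\le\kappa,\qquad
\sum_{k=1}^\infty\mu_k^2|ye_k|_{-1}^2\le\kappa|y|_{-1}^2,\quad\forall\;y\in H^{-1}(\cO).
\end{equation}

The theorem is stated in \S2 and proved in \S3, and \S4 contains two remarks. Our notation is as follows.
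\begin{enumerate}
\item[(i)] $|\cdot|_p$ is the norm of $L^p(\cO)$. We write $(\cdot,\cdot)$ for the integral of a product over $\cO$, and also for the duality between $H^{-1}(\cO)$ and $H^1_0(\cO)$.
\item[(ii)] $H=H^{-1}(\cO)$, with $|y|_{-1}^2=\sum_j\lambda_j^{-1}(y,e_j)^2$. An element $y\in H$ is nonnegative if $(y,\phi)\ge0$ for all nonnegative $\phi\in H^1_0(\cO)$, that is, if $y$ is a positive measure.
\item[(iii)] For a given $T>0$, $Q=\Omega\times(0,T)\times\cO$. The norm of $L^p(Q)$ is $\|\cdot\|_p$, and $\langle f,g\rangle_Q=\E\int_0^T(f,g)\,dt$.
\item[(iv)] $q=m+1$, $q'=(m+1)/m$ and $\gamma_p=\kappa p(p-1)/2$. Note that $q'\le2\le q$.
\end{enumerate}

\section{The main result}

Solutions are understood as in \cite{BDR1}.

\begin{Definition}
\label{d2.1}
Let $x\in H$. A solution of \eqref{e1.1} on $[0,T]$ is an adapted process $X\in L^q(Q)$ with continuous paths in $H$ such that $\P$-a.s., for all $j\in\N$ and $t\in[0,T]$,
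\begin{equation}
\label{e2.1}
(X(t),e_j)=(x,e_j)+\int_0^t(\beta(X),\Delta e_j)\,ds+\sum_{k=1}^\infty\mu_k\int_0^t(Xe_k,e_j)\,dw_k.
\end{equation}
A solution on $[0,\infty)$ is a process which is a solution on every $[0,T]$.
\end{Definition}

\begin{Theorem}
\label{t2.2}
Under assumptions \eqref{e1.2} and \eqref{e1.3}, problem \eqref{e1.1} has exactly one solution $X$ on $[0,\infty)$ for every $x\in H$. It has the following properties.
\begin{enumerate}
\item[\rm(a)] If $x\in L^p(\cO)$ with $2\le p<\infty$, then
\begin{equation}
\label{e2.2}
\E|X(t)|_p^p\le e^{\gamma_pt}|x|_p^p,\quad\forall\;t\ge0.
\end{equation}
In particular $X\in L^\infty(0,T;L^p(\Omega;L^p(\cO)))$ for all $T>0$.
\item[\rm(b)] If $x\in H$ is nonnegative, then $\P$-a.s.\ $X(t)\ge0$ for all $t\ge0$. In particular $X\ge0$ a.e.\ on $(0,\infty)\times\cO$, $\P$-a.s.
\end{enumerate}
\end{Theorem}

This contains \cite[Theorem 2.2]{BDR1}, where the $L^p$ bound is stated for $x\ge0$ and integers $p\ge\max\{m+1,4\}$.

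\section{Proof of Theorem \ref{t2.2}}

We fix $T>0$ and set $R_\eps=(1-\eps\Delta)^{-1}$ for $\eps>0$, so that $R_\eps e_j=(1+\eps\lambda_j)^{-1}e_j$. The following facts are classical. The operator $R_\eps$ is bounded from $H$ to $L^2(\cO)$ and from $L^2(\cO)$ to $H^2(\cO)\subset L^\infty(\cO)$. Its kernel $G_\eps$ is symmetric, and by the maximum principle $G_\eps\ge0$ and $R_\eps1\le1$. It preserves nonnegativity and is a contraction, both in $H$ and in every $L^p(\cO)$. As $\eps\to0$ it tends strongly to the identity in $H$ and in $L^p(\cO)$, $p<\infty$.

Let $f,g\colon\R\to\R$ be nondecreasing with $f(0)=g(0)=0$, and let $y$ be a function on $\cO$ such that $v=f(y)$ and $h=g(y)$ belong to $L^2(\cO)$. By the symmetry of $G_\eps$,
\begin{equation}
\label{e3.1}
\begin{split}
(v-R_\eps v,h)={}&\frac12\int_\cO\!\int_\cO G_\eps(\xi,\zeta)\,(v(\xi)-v(\zeta))(h(\xi)-h(\zeta))\,d\xi\,d\zeta\\
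&+\int_\cO(1-R_\eps1)\,vh\,d\xi\;\ge\;0,
\end{split}
\end{equation}
since both integrands are nonnegative.

We call $X$ a {\em solution with defect} $\rho\in L^{q'}(Q)$ if it satisfies Definition \ref{d2.1} with $\beta(X)+\rho$ in place of $\beta(X)$. The first lemma compares two such processes, and the second constructs one with a small defect.

\begin{Lemma}
\label{l3.1}
Let $X_1,X_2$ be solutions with initial data $x_1,x_2\in H$ and defects $\rho_1,\rho_2$. Set
$$
D=e^{\kappa T}\left(|x_1-x_2|_{-1}^2+2\|\rho_1-\rho_2\|_{q'}\|X_1-X_2\|_q\right).
$$
Then
\begin{gather}
\label{e3.2}
\P\Big(\sup_{t\le T}|X_1(t)-X_2(t)|_{-1}\ge a\Big)\le\frac D{a^2},\quad\forall\;a>0,\\
\label{e3.3}
0\le2\langle\beta(X_1)-\beta(X_2),X_1-X_2\rangle_Q\le D.
\end{gather}
\end{Lemma}
{\bf Proof}. Put $Z=X_1-X_2$, $z_j=(Z,e_j)$ and $u=\beta(X_1)-\beta(X_2)+\rho_1-\rho_2$. By \eqref{e1.4}, $u\in L^{q'}(Q)$. Let
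$$
\tau=T\wedge\inf\{t:\;|Z(t)|_{-1}\ge a\}.
$$
Up to time $\tau$ the process $Z$ is bounded in $H$. Hence, by \eqref{e1.5}, the stochastic integral in It\^o's formula for $e^{-\kappa t}z_j^2(t)$, stopped at $\tau$, has mean zero. This gives
$$
\begin{aligned}
&\E\big[e^{-\kappa\tau}z_j^2(\tau)\big]+2\lambda_j\E\int_0^\tau e^{-\kappa s}(u,z_je_j)\,ds+\kappa\,\E\int_0^\tau e^{-\kappa s}z_j^2\,ds\\
&\qquad=z_j^2(0)+\E\int_0^\tau e^{-\kappa s}\sum_k\mu_k^2(Ze_k,e_j)^2\,ds.
\end{aligned}
$$
We divide by $\lambda_j(1+\delta\lambda_j)$, sum over $j$ and let $\delta\downarrow0$.

Consider the term containing $u$. For a.e.\ $(\omega,s)$ the series $\sum_j(1+\delta\lambda_j)^{-1}z_je_j$ converges to $R_\delta Z$ in $L^\infty(\cO)$, with partial sums bounded by $C_\delta|Z|_2$. Since $|u|_1|Z|_2$ is integrable on $\Omega\times(0,T)$, this term sums to $2\E\int_0^\tau e^{-\kappa s}(u,R_\delta Z)\,ds$. Moreover $R_\delta Z\to Z$ in $L^q(Q)$ as $\delta\downarrow0$.

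The other four terms are nonnegative and converge monotonically to the corresponding expressions in $|\cdot|_{-1}^2$, which are finite. By \eqref{e1.5} the limit of the last term is at most that of the third. Therefore
$$
\E\big[e^{-\kappa\tau}|Z(\tau)|_{-1}^2\big]+2\E\int_0^\tau e^{-\kappa s}(u,Z)\,ds\le|x_1-x_2|_{-1}^2.
$$
Since $(\beta(X_1)-\beta(X_2))Z\ge0$, H\"older's inequality now yields
$$
\E|Z(\tau)|_{-1}^2+2\E\int_0^\tau(\beta(X_1)-\beta(X_2),Z)\,ds\le D.
$$
On the event in \eqref{e3.2} we have $|Z(\tau)|_{-1}\ge a$, which proves \eqref{e3.2}. As $a\to\infty$ we have $\tau\uparrow T$, which proves \eqref{e3.3}. $\Box$

\begin{Lemma}
\label{l3.2}
Let $x\in L^\infty(\cO)$ and $\theta>0$. There is a solution $X$ with initial datum $x$ and defect $\|\rho\|_{q'}\le\theta$ which satisfies \eqref{e2.2} on $[0,T]$ for all $p\ge2$. If $x\ge0$, then $\P$-a.s.\ $X(t)\ge0$ for all $t\le T$.
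\end{Lemma}
{\bf Proof}. For $N,\eps>0$ define
$$
b(r)=\beta\big((r\wedge N)\vee(-N)\big),\qquad
F(y)=\Delta R_\eps b(y)=\frac1\eps\big(R_\eps b(y)-b(y)\big).
$$
The function $b$ is bounded, nondecreasing and Lipschitz with constant $L=\alpha_1N^{m-1}+\alpha_2$. So $F$ is Lipschitz in $L^2(\cO)$ and its range is bounded in $L^\infty(\cO)$.

We regard $\Omega\times\cO$ as a probability space, with the measure $\P\otimes d\xi/|\cO|$ and the augmentation of the filtration $\mathcal F_t\otimes\mathcal B(\cO)$. On this space $M(t)=\sum_k\mu_ke_k(\xi)w_k(t)$ is a real continuous martingale, and $d\langle M\rangle\le\kappa\,dt$ by \eqref{e1.5}. Consider the real equation
\begin{equation}
\label{e3.4}
X(t)=x+\int_0^tF(X(s))\,ds+\int_0^tX(s)\,dM(s).
\end{equation}
Call its right hand side $\Gamma X(t)$. For predictable $Y,Y'\in L^2(Q)$, It\^o's isometry gives
$$
\E|\Gamma Y(t)-\Gamma Y'(t)|_2^2\le C\int_0^t\E|Y(s)-Y'(s)|_2^2\,ds,
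$$
so Picard iteration produces a solution $X$, continuous in $t$ for a.e.\ $(\omega,\xi)$. Since $x$ and $F(X)$ are bounded, the usual moment estimate (stopping, Burkholder's inequality and Gronwall's lemma) gives $\sup_{t\le T}|X(t)|\in L^p(\Omega\times\cO)$ for all $p<\infty$. In particular $X\in L^q(Q)$, and by dominated convergence $X$ has continuous paths in $L^2(\cO)$.

Put $v=b(X)$. Multiplying \eqref{e3.4} by $e_j$ and integrating over $\cO$, we see by the stochastic Fubini theorem that $X$ is a solution with defect
$$
\rho=R_\eps v-\beta(X)=(R_\eps v-v)+(b(X)-\beta(X)).
$$

Now let $\Phi(r)=|r|^p$ with $p\ge2$, or $\Phi(r)=(r^-)^p$ with $p=4$. In both cases $\Phi$ is convex and $C^2$, $\Phi'(0)=0$ and $r^2\Phi''(r)=p(p-1)\Phi(r)$. We apply It\^o's formula to $e^{-\gamma_pt}\Phi(X(t))$ and integrate over $\Omega\times\cO$. The stochastic integral has mean zero by the moment estimate, and the second order term is absorbed by the choice of $\gamma_p$. Thus
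\begin{equation}
\label{e3.5}
\begin{split}
&e^{-\gamma_pt}\,\E\int_\cO\Phi(X(t))\,d\xi+\frac1\eps\,\E\int_0^te^{-\gamma_ps}\big(v-R_\eps v,\Phi'(X)\big)\,ds\\
&\qquad\le\int_\cO\Phi(x)\,d\xi.
\end{split}
\end{equation}
The second integrand is nonnegative by \eqref{e3.1}. The choice $\Phi(r)=|r|^p$ therefore gives \eqref{e2.2}. If $x\ge0$, the choice $\Phi(r)=(r^-)^4$ gives $X(t)\ge0$ $\P$-a.s.\ for each $t$, and by continuity for all $t$ at once.

It remains to estimate $\rho$. The eigenvalues of $1-R_\eps$ lie in $[0,1]$, and \eqref{e3.1} applies to $f=b$ and $g(r)=Lr-b(r)$. Hence
$$
\|v-R_\eps v\|_2^2\le\langle v-R_\eps v,v\rangle_Q\le L\langle v-R_\eps v,X\rangle_Q\le\tfrac12\,\eps Le^{\kappa T}|x|_2^2,
$$
where the last step is \eqref{e3.5} for $\Phi(r)=r^2$. On the other hand, by \eqref{e1.4},
$$
|b(r)-\beta(r)|\le|\beta(r)|1_{\{|r|>N\}}\le\frac{|r\beta(r)|}N\le\frac CN\,(1+|r|^q).
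$$
So \eqref{e2.2} with $p=2q$ gives $\|b(X)-\beta(X)\|_2\le C_x/N$, with $C_x$ independent of $N$ and $\eps$. Since $q'\le2$, we obtain $\|\rho\|_{q'}\le\theta$ by taking first $N$ large and then $\eps$ small. $\Box$\bigskip

{\bf Existence}. Let $x\in H$ and $x_l=R_{1/l}^2x$, $l\in\N$. Then $x_l\in L^\infty(\cO)$, $|x_l|_{-1}\le|x|_{-1}$ and $x_l\to x$ in $H$. Let $X_l$ be given by Lemma \ref{l3.2}, with initial datum $x_l$ and defect $\|\rho_l\|_{q'}\le1/l$. Comparing $X_l$ with the zero solution in \eqref{e3.3} and using \eqref{e1.4}, we get
$$
2\alpha_3\|X_l\|_q^q\le e^{\kappa T}\big(|x|_{-1}^2+2\|X_l\|_q\big).
$$
Hence $\{X_l\}$ is bounded in $L^q(Q)$ and $\{\beta(X_l)\}$ is bounded in $L^{q'}(Q)$. Consequently the number $D$ of Lemma \ref{l3.1} for the pair $X_l,X_i$ tends to $0$ as $l,i\to\infty$. By \eqref{e3.2} the sequence $\{X_l\}$ is Cauchy in probability in $C([0,T];H)$. Along a subsequence we therefore have
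\begin{equation}
\label{e3.6}
\left\{\begin{array}{l}
X_l\to X\ \mbox{ in }C([0,T];H)\ \ \P\mbox{-a.s., and weakly in }L^q(Q),\\[1mm]
\beta(X_l)\to\eta\ \mbox{ weakly in }L^{q'}(Q),\\[1mm]
\langle\beta(X_l),X_l\rangle_Q\to\ell\in\R.
\end{array}\right.
\end{equation}
The two limits in the first line agree, as one sees by testing with the $e_j$. In particular $X$ is adapted, has continuous paths in $H$ and belongs to $L^q(Q)$.

We claim that $\eta=\beta(X)$. By \eqref{e3.3}, $\langle\beta(X_l)-\beta(X_i),X_l-X_i\rangle_Q\to0$ as $l,i\to\infty$. Expanding this product and letting first $i\to\infty$ and then $l\to\infty$, we find $\ell=\langle\eta,X\rangle_Q$. It follows that for every $Y\in L^q(Q)$
$$
\langle\eta-\beta(Y),X-Y\rangle_Q=\lim_{l\to\infty}\langle\beta(X_l)-\beta(Y),X_l-Y\rangle_Q\ge0.
$$
Take $Y=X-sV$ with $V\in L^q(Q)$, divide by $s>0$ and let $s\downarrow0$. By dominated convergence $\langle\eta-\beta(X),V\rangle_Q\ge0$ for every $V$, and the claim follows.

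Finally, fix $t$ and $j$ in the equation for $X_l$. Its left hand side converges $\P$-a.s.\ to $(X(t),e_j)$. Its right hand side, as an element of $L^{q'}(\Omega)$, is a bounded linear function of $x_l\in H$, of $\beta(X_l)+\rho_l\in L^{q'}(Q)$ and of the predictable process $X_l\in L^2(Q)$. So it converges weakly to the right hand side of \eqref{e2.1}. Thus \eqref{e2.1} holds $\P$-a.s.\ for each $t$, and by continuity for all $t$ at once.\bigskip

{\bf Uniqueness}. For two solutions with the same initial datum we have $D=0$, so they are indistinguishable by \eqref{e3.2}. In particular the solutions on the intervals $[0,T]$, $T\in\N$, are consistent and define a solution on $[0,\infty)$.\bigskip

{\bf Positivity and the $L^p$ bound}. If $x\ge0$, then $x_l\ge0$, and so $\P$-a.s.\ $X_l(t)\ge0$ for all $l$ and $t\le T$. The nonnegative elements form a closed subset of $H$, so (b) follows from \eqref{e3.6}.

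If $x\in L^p(\cO)$, then $|x_l|_p\le|x|_p$. The norm $|\cdot|_p$, extended by $+\infty$, is lower semicontinuous on $H$, being a supremum of functionals $(\cdot,\phi)$ with $\phi\in C_c^\infty(\cO)$. By \eqref{e3.6}, Fatou's lemma and Lemma \ref{l3.2},
$$
\E|X(t)|_p^p\le\liminf_{l\to\infty}\E|X_l(t)|_p^p\le e^{\gamma_pt}|x|_p^p.
$$
This is (a), and the theorem is proved. $\Box$

\section{Concluding remarks}

1) The proof uses only that $\beta$ is nondecreasing, locally Lipschitz and satisfies \eqref{e1.4}. The constant $\alpha_4$ plays no role, so the degenerate case $\beta(r)=|r|^{m-1}r$ is covered as well.\medskip

\noindent 2) The restriction $n\le3$ entered only through \eqref{e1.5} and the boundedness of $R_\eps\colon L^2(\cO)\to L^\infty(\cO)$. For arbitrary $n$, replace \eqref{e1.3} by
$$
\sum_{k=1}^\infty\mu_k^2\big(|e_k|_\infty^2+|\nabla e_k|_\infty^2\big)<\infty,
$$
which implies \eqref{e1.5}. Since $R_\eps^n$ is bounded from $L^2(\cO)$ to $L^\infty(\cO)$, the proof goes through if one divides by $\lambda_j(1+\delta\lambda_j)^n$ in Lemma \ref{l3.1} and takes $x_l=R_{1/l}^{n+1}x$. An extension of this kind was already pointed out in \cite{BDR3}.

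\begin{thebibliography}{99}

\bibitem{BDR1} V. Barbu, G. Da Prato and M. R\"ockner, {\it Existence and uniqueness of nonnegative solutions to the stochastic porous media equation}, Indiana Univ. Math. J. {\bf 57} (2008), 187--211; arXiv:math/0703420.

\bibitem{BDR2} V. Barbu, G. Da Prato and M. R\"ockner, {\it Existence of strong solutions for stochastic porous media equation under general monotonicity conditions}, Ann. Probab. {\bf 37} (2009), 428--452.

\bibitem{BDR3} V. Barbu, G. Da Prato and M. R\"ockner, {\it Stochastic porous media equations and self-organized criticality}, Comm. Math. Phys. {\bf 285} (2009), 901--923; arXiv:0801.2478.

\bibitem{BDR4} V. Barbu, G. Da Prato and M. R\"ockner, {\it Stochastic Porous Media Equations}, Lecture Notes in Math. 2163, Springer, 2016.

\bibitem{BRR} V. Barbu, M. R\"ockner and F. Russo, {\it Stochastic porous media equations in $\R^d$}, J. Math. Pures Appl. {\bf 103} (2015), 1024--1052.

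\bibitem{BC} H. Brezis and M. G. Crandall, {\it Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$}, J. Math. Pures Appl. {\bf 58} (1979), 153--163.

\bibitem{BCP} H. Brezis, M. G. Crandall and A. Pazy, {\it Perturbations of nonlinear maximal monotone sets in Banach space}, Comm. Pure Appl. Math. {\bf 23} (1970), 123--144.

\bibitem{TEJ} F. del Teso, J. Endal and E. R. Jakobsen, {\it On the well-posedness of solutions with finite energy for nonlocal equations of porous medium type}, arXiv:1610.02221.

\bibitem{K} N. V. Krylov, {\it It\^o's formula for the $L_p$-norm of stochastic $W^1_p$-valued processes}, Probab. Theory Related Fields {\bf 147} (2010), 583--605.

\bibitem{KR} N. V. Krylov and B. L. Rozovskii, {\it Stochastic evolution equations}, J. Soviet Math. {\bf 16} (1981), 1233--1277.

\bibitem{PR} C. Pr\'ev\^ot and M. R\"ockner, {\it A Concise Course on Stochastic Partial Differential Equations}, Lecture Notes in Math. 1905, Springer, 2007.

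\bibitem{RW} M. R\"ockner and F.-Y. Wang, {\it Non-monotone stochastic generalized porous media equations}, J. Differential Equations {\bf 245} (2008), 3898--3935.

\bibitem{RWZ} M. R\"ockner, F.-Y. Wang and T. Zhang, {\it Stochastic generalized porous media equations with reflection}, Stochastic Process. Appl. {\bf 123} (2013), 3943--3962; arXiv:1304.0818.

\bibitem{RWX} M. R\"ockner, W. Wu and Y. Xie, {\it Stochastic generalized porous media equations over $\sigma$-finite measure spaces with non-continuous diffusivity function}, arXiv:2107.09878.

\end{thebibliography}

\end{document}
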